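\documentclass[10pt,reqno]{amsart}
\usepackage{a4wide,amssymb,amsmath,mathrsfs}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{remark}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{example}[proposition]{Example}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\tens}{\otimes}
\newcommand{\vtens}{\,\bar{\otimes}\,}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cC}{\mathscr{C}}
\newcommand{\cD}{\mathscr{D}}
\newcommand{\cF}{\mathscr{F}}
\newcommand{\cH}{\mathscr{H}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ul}{\underline}
\DeclareMathOperator{\B}{B}
\DeclareMathOperator{\vN}{vN}

\title{A Doplicher--Roberts theorem for locally compact quantum groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

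\begin{document}

\begin{abstract}
We study triangular locally compact quantum groups, i.e.\ those equipped with a symmetric unitary braiding. We prove that such a quantum group is a twist of the dual of a locally compact group, with the braiding given by a central involution, if and only if its symmetric tensors carry a consistent sequence of normal states. The group and the involution are unique. The condition holds automatically when there is a group-like projection of finite Haar weight, for instance when the quantum group or its dual has a compact open quantum subgroup. This carries the theorems of Doplicher--Roberts and Etingof--Gelaki over to a setting with no dualizable objects.
\end{abstract}

\maketitle

\section{Introduction}

We begin with the classical case. Let $G$ be a locally compact group and let $z\in G$ be a central element with $z^2=1$. The sign of $z$ splits every unitary representation of $G$ into an even and an odd part, and the graded flip is a symmetry of the tensor product of representations. If we twist the comultiplication of the group von Neumann algebra $\vN(G)$ by a $2$-cocycle, we usually get a quantum group which is neither commutative nor cocommutative \cite{BGNT,DC1,Kas}. The symmetry survives, and it is now implemented by a unitary $R$-matrix with $R_{21}R=1$. Quantum groups with such an $R$-matrix are called \emph{triangular}. One would like to know whether they all come from pairs $(G,z)$.

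This is a basic question about braidings in quantum group theory. Kasprzak and So{\l}tan \cite{KS} showed that the kernel of a projection of a locally compact quantum group has a comultiplication with values in a braided tensor product; see \cite{Roy} for the $\mathrm{C}^*$-algebraic theory. Such products of von Neumann algebras are governed by $R$-matrices \cite{DCK}. For Hopf algebras, $R$-matrices in turn define projections from the Drinfeld double \cite{Maj}. Our question asks whether a symmetric braiding is always the graded flip in disguise.

For representations of a compact quantum group the answer is positive by the theorem of Doplicher and Roberts \cite{DR}. Its algebraic counterpart is due to Deligne \cite{Del90,Del02}, and Etingof and Gelaki \cite{EG} used that result to classify triangular semisimple Hopf algebras. All these theorems concern categories whose objects have duals. The regular representation of a non-compact quantum group has no non-zero finite dimensional subrepresentation, so none of them applies to it. We are not aware of an earlier result in this case.

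We prove two theorems. Theorem \ref{main} says that a triangular locally compact quantum group comes from a pair $(G,z)$ if and only if there is a consistent sequence of normal states on its symmetric tensor powers, and that $(G,z)$ is then unique. For regular quantum groups this condition becomes a numerical one. Theorem \ref{open} says that no condition is needed if there is a group-like projection of finite Haar weight. Within that class, which contains all quantum groups with a compact open quantum subgroup and their duals, twists of duals of groups are \emph{exactly} the triangular quantum groups. We do not know whether the condition of Theorem \ref{main} can fail.

The proof adjoins to the category of modules one vector of the regular module whose components commute up to $R$. Enlarging a category by a commutative algebra is Deligne's strategy \cite{Del90}. Our construction of the vector adapts the passage from the $d$-shift to the sphere in \cite{Arv}; compare also \cite{Ath}. The main point is that in the enlarged category \emph{every} object is a direct sum of dualizable ones. The duals are extracted from partial traces of the braiding, an idea which goes back to \cite{DHR} (see also \cite{EP}). What makes these partial traces non-degenerate here is the automatic Podle\'s condition proved in \cite{KS}. We then apply the Doplicher--Roberts theorem and a theorem of De Commer \cite{DC2}.

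Quantum groups are assumed second countable. Hilbert spaces are separable, except for ultrapowers and the spaces $\cH$ of Definition \ref{vector}. We write $\vtens$ for the von Neumann algebra tensor product and $\Sigma$ for the flip of Hilbert spaces, and we use leg numbering. A vector $v$ is identified with a map from $\CC$, so $v^*$ is the corresponding functional, and $\omega_v(x)=v^*xv$.

Section \ref{prelim} collects the results we quote. Section \ref{tri} introduces triangular quantum groups and the vectors mentioned above, and gives criteria for their existence. In Section \ref{emer} we construct the group and prove both theorems.

\section{Preliminaries}\label{prelim}

\subsection{Locally compact quantum groups}

Let $\HH$ be a locally compact quantum group \cite{KV}. Write $M=L^\infty(\HH)$, let $\Delta$ be its comultiplication and let $\psi$ be its right Haar weight, with GNS map $\Lambda$ and GNS space $K$. The right regular representation $W\in\B(K)\vtens M$ is defined by $\bigl((\id\tens\mu)W\bigr)\Lambda(x)=\Lambda\bigl((\id\tens\mu)\Delta(x)\bigr)$ for $\mu\in M_*$. Let $V\in M\vtens\B(K)$ be the adjoint of the left regular representation. Then
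\[
\begin{aligned}
\Delta(x)&=W(x\tens1)W^*,&\qquad(\id\tens\Delta)W&=W_{12}W_{13},\\
\Delta(x)&=V(1\tens x)V^*,&(\Delta\tens\id)V&=V_{23}V_{13}.
\end{aligned}
\]
For each of $W$ and $V$, one leg is ultra-weakly dense in $M$, and the other is ultra-weakly dense in a copy of the von Neumann algebra of the dual quantum group. If the latter is commutative, then $M=\vN(G)$ with $\Delta(\lambda_g)=\lambda_g\tens\lambda_g$ for a locally compact group $G$. The $\lambda_g$ are the only unitaries $x\in\vN(G)$ with $\Delta(x)=x\tens x$.

\begin{proposition}[{\cite[Proposition 2.9]{KS}}]\label{podles}
Let $\alpha\colon N\to N\vtens M$ be an action of $\HH$ on a von Neumann algebra $N$. Then the elements $\alpha(y)(1\tens x)$, with $y\in N$ and $x\in M$, span an ultra-weakly dense subspace of $N\vtens M$.
\end{proposition}

\subsection{Modules and twists}\label{twists}

A \emph{module} is a Hilbert space with a normal unital representation of $M$. Modules and bounded intertwiners form a category $\cC$, with a tensor product defined by $\Delta$. We treat this product as strict; in general it has no unit. An underlined factor denotes a multiplicity space, on which $M$ does not act. For a module $E$, the unitaries $W$ and $V$ give unitary intertwiners
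\[
W_E\colon K\tens\ul{E}\longrightarrow K\tens E,\qquad V_E\colon\ul{E}\tens K\longrightarrow E\tens K,
\]
which are natural in $E$.

A \emph{fiber functor} is a normal $*$-functor $\Phi$ from $\cC$ to Hilbert spaces, non-zero on non-zero modules, together with natural associative unitaries $J\colon\Phi(E)\tens\Phi(E')\to\Phi(E\tens E')$. By \cite{Rie}, the bounded natural endomorphisms of $\Phi$ form the von Neumann algebra $P=\Phi(M')'\subset\B(\Phi(K))$, and $\Phi$ is an equivalence of $\cC$ with the category of normal representations of $P$. For $x\in P$ put $\Delta_P(x)=J^*x_{K\tens K}J$.

\begin{proposition}\label{twist}
$(P,\Delta_P)$ is a locally compact quantum group.
\end{proposition}

\begin{proof}
The main theorem of \cite{DC2} is the following. Let $Q$ be a von Neumann algebra and let $f_1,f_2\in Q$ be projections of central support $1$ with $f_1+f_2=1$. Let $\Delta_Q\colon Q\to Q\vtens Q$ be a normal injective coassociative $*$-homomorphism with $\Delta_Q(f_i)=f_i\tens f_i$. If one of the corners $f_iQf_i$ is a locally compact quantum group, then so is the other.

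Let $Q$ be the commutant of $M'$ on $\Phi(K)\oplus K$. It is the algebra of bounded natural endomorphisms of the direct sum of $\Phi$ and the forgetful functor. Its corners $P$ and $M$ have central support $1$, because $\Phi$ is faithful on $M'$. The component of $x\in Q$ at $K\tens K$ acts, via $J$, on the subspace $\Phi(K)^{\tens2}\oplus K^{\tens2}$ of $(\Phi(K)\oplus K)^{\tens2}$. Extend it by zero and call the result $\Delta_Q(x)$. By naturality it commutes with $M'\tens M'$, so it lies in $Q\vtens Q$. The map $\Delta_Q$ is injective since $K\tens K$ contains $K$, and it is coassociative since $J$ is associative.
\end{proof}

We call $(P,\Delta_P)$ the \emph{twist} of $\HH$ by $\Phi$. Being a twist is a symmetric relation, called comonoidal $\mathrm{W}^*$-Morita equivalence in \cite{DC2}. When the underlying functor of $\Phi$ is the forgetful one, this is twisting by a unitary $2$-cocycle.

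\subsection{Symmetric tensor categories}

By a \emph{graded} Hilbert space we mean a $\mathbb{Z}_2$-graded one. The \emph{graded flip} is the map $\xi\tens\eta\mapsto(-1)^{|\xi||\eta|}\eta\tens\xi$. An object $Y$ of a $\mathrm{C}^*$-tensor category is \emph{dualizable} if there are an object $\bar{Y}$ and morphisms $\gamma\colon\one\to\bar{Y}\tens Y$ and $\varepsilon\colon Y\tens\bar{Y}\to\one$ with
\begin{equation}\label{zigzag}
(\varepsilon\tens\id)(\id\tens\gamma)=\id_Y,\qquad(\id\tens\varepsilon)(\gamma\tens\id)=\id_{\bar{Y}}.
\end{equation}
Suppose that the category has subobjects and finite direct sums and that $\mathrm{End}(\one)=\CC$. Then dualizable objects are closed under tensor products, subobjects, finite direct sums and duals, and each is a finite direct sum of simple objects \cite{LR}.

\begin{theorem}[\cite{DR}, see also \cite{Mug}]\label{DR}
Let $\cD_0$ be an essentially small $\mathrm{C}^*$-tensor category with a unitary symmetry, subobjects and finite direct sums. Assume that $\mathrm{End}(\one)=\CC$ and that all objects are dualizable. Then there is a faithful unitary tensor functor from $\cD_0$ to finite dimensional graded Hilbert spaces and even maps which takes the symmetry to the graded flip.
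\end{theorem}

\section{Triangular quantum groups}\label{tri}

\begin{definition}
A \emph{triangular quantum group} is a pair $(\HH,R)$, where $R\in M\vtens M$ is a unitary such that
\begin{equation}\label{Rmat}
R\Delta(x)R^*=\Delta^{\mathrm{op}}(x)\quad(x\in M),\qquad(\Delta\tens\id)R=R_{13}R_{23},\qquad(\id\tens\Delta)R=R_{13}R_{12}
\end{equation}
and $R_{21}R=1$.
\end{definition}

These conditions say that the unitaries $c_{E,E'}=\Sigma R\colon E\tens E'\to E'\tens E$ form a symmetry of $\cC$. That is, they are natural intertwiners, $c_{E',E}c_{E,E'}=1$, and
\begin{equation}\label{hex}
c_{E\tens E',E''}=(c_{E,E''}\tens1)(1\tens c_{E',E''}),\qquad c_{E,E'\tens E''}=(1\tens c_{E,E''})(c_{E,E'}\tens1).
\end{equation}
Conversely every unitary symmetry of $\cC$ has this form, because $\Sigma c_{K,K}$ commutes with $M'\tens M'$. Hence a twist of a triangular quantum group is triangular. We write $c$ for $c_{K,K}$.

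\begin{example}\label{classical}
Let $z$ be a central element of a locally compact group $G$, with $z^2=1$. Then $\vN(G)$ is triangular with
\[
R_z=1-\tfrac12(1-\lambda_z)\tens(1-\lambda_z).
\]
Its modules are graded by $\lambda_z$ and the symmetry is the graded flip. Twisting by a unitary $2$-cocycle $\Omega$ gives the comultiplication $\Omega\Delta(\cdot)\Omega^*$ and the $R$-matrix $\Omega_{21}R_z\Omega^*$.
\end{example}

\begin{definition}
We say that $(\HH,R)$ \emph{comes from} $(G,z)$ if there is a fiber functor for which the twist of $\HH$ is $\vN(G)$ and the symmetry becomes $\Sigma R_z$.
\end{definition}

For the rest of the paper $(\HH,R)$ is a triangular quantum group. The first result is where the Podle\'s condition enters.

\begin{proposition}\label{dense}
For every module $E$, the operators $(\omega_v\tens\id)c_{E,E}$ with $v\in E$ span an ultra-weakly dense subspace of $\B(E)$.
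\end{proposition}

\begin{proof}
Represent the first leg of $R$ on $E$. Since $(\id\tens\Delta^{\mathrm{op}})R=R_{12}R_{13}$, the map $y\mapsto R(y\tens1)R^*$ is an action of the opposite quantum group on $\B(E)$. Apply Proposition \ref{podles} and multiply by $R^*$ on the left. We find that the elements $(y\tens1)R^*(1\tens x)$ span a dense subspace of $\B(E)\vtens M$. Now represent the second leg on $E$ and multiply on the right by $1\tens\B(E)$. It follows that the operators $(y\tens1)R^*(1\tens y')$, with $y,y'\in\B(E)$, span a dense subspace of $\B(E\tens E)$.

Fix a unit vector $w\in E$. The map $X\mapsto(w^*\tens1)X(1\tens w)$ from $\B(E\tens E)$ to $\B(E)$ is normal. It is onto, because it sends $\Sigma(b\tens1)$ to $b$. It sends $(y\tens1)R^*(1\tens y')$ to
\[
(f^*\tens1)R^*(1\tens g)=(f^*\tens1)R^*\Sigma(g\tens1),\qquad f=y^*w,\quad g=y'w.
\]
As $R^*\Sigma=c_{E,E}$, polarization finishes the proof.
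\end{proof}

\begin{definition}\label{vector}
A \emph{commutative vector} is a non-zero bounded operator $t\colon\cH\to\cH\tens K$, where $\cH$ is a Hilbert space, such that
\begin{subequations}\label{rel}
\begin{align}
(1\tens c)(t\tens1)t&=(t\tens1)t,\label{rel1}\\
(t^*\tens1)(1\tens c)(t\tens1)&=tt^*.\label{rel2}
\end{align}
\end{subequations}
Its \emph{components} are the operators $t_v=(1\tens v^*)t$, $v\in K$. We call $t$ \emph{irreducible} if its components generate $\B(\cH)$ as a von Neumann algebra.
\end{definition}

When $R=1$, relations \eqref{rel} say that the components are commuting normal operators. An irreducible commutative vector is then just a non-zero vector of $K$.

\begin{proposition}\label{necessary}
If $(\HH,R)$ comes from a pair $(G,z)$, then it has a commutative vector.
\end{proposition}

\begin{proof}
Let $\Phi$ be the fiber functor and put $\cH=\Phi(K)$. As $\Phi$ is normal, it commutes with multiplicity spaces. So $J^*\Phi(V_E)$ is a unitary $E\tens\cH\to\Phi(E)\tens\cH$. Flipping the factors we obtain unitaries $u_E\colon\cH\tens E\to\cH\tens\Phi(E)$, natural in $E$. The intertwiner $V_{E\tens E'}$ is the composition of $(V_E)_{13}$ followed by $\id_E\tens V_{E'}$, so
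\begin{equation}\label{umon}
u_{E\tens E'}=(1\tens J)(u_{E'})_{13}(u_E)_{12}.
\end{equation}
Let $u=u_K$ and let $c'$ be the graded flip of $\Phi(K)\tens\Phi(K)$. Naturality with respect to $c$ gives
\begin{equation}\label{uu}
u_{13}u_{12}c_{23}=c'_{23}u_{13}u_{12},\qquad\text{that is,}\qquad u_{12}c_{23}u_{12}^*=u_{13}^*c'_{23}u_{13}.
\end{equation}
Since $\vN(G)$ acts faithfully on $\Phi(K)$, there is an even unit vector $\eta\in\Phi(K)$. Put $t=u^*(1\tens\eta)$. Then $(t\tens1)t=u_{12}^*u_{13}^*(1\tens\eta\tens\eta)$, so the first equation in \eqref{uu} gives \eqref{rel1}. Applying $\omega_\eta$ to the second leg of the second equation gives \eqref{rel2}, because $(\omega_\eta\tens\id)c'=\eta\eta^*$.
\end{proof}

\begin{lemma}\label{irred}
If there is a commutative vector, then there is one which is irreducible and isometric, with $\cH$ separable.
\end{lemma}

\begin{proof}
Choose $\zeta\in\cH$ with $t\zeta\neq0$. The subspace generated by $\zeta$ under the components and their adjoints is separable, and $t$ restricts to a commutative vector on it. So we may assume that $\cH$ is separable.

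Decompose $\cH$ as a direct integral over a maximal abelian subalgebra of the commutant of the von Neumann algebra generated by the components \cite[Section IV.8]{Tak}. The operator $t$ is decomposable. Almost every fiber satisfies \eqref{rel} and is irreducible, and the fibers are non-zero on a set of positive measure. We may therefore assume that $t$ is irreducible. By \eqref{rel},
\[
(t^*t\tens1)t=(t^*\tens1)(1\tens c)(t\tens1)t=t\,t^*t.
\]
Thus $t^*t$ commutes with all components. It is a positive scalar, and we rescale $t$.
\end{proof}

The symmetry defines a unitary representation of the $n$-th symmetric group on $K^{\tens n}$. Let $P_n$ be the projection onto its space $S_n$ of fixed vectors, with $S_0=\CC$. A \emph{symmetric sequence of states} is a sequence of normal states $\varphi_n$ on $\B(K^{\tens n})$ such that
\[
\varphi_n(P_n)=1\qquad\text{and}\qquad\varphi_{n+1}(1\tens x)=\varphi_n(x),\quad x\in\B(K^{\tens n}).
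\]
We call $R$ \emph{regular} if $(\id\tens\omega)c$ is compact for all $\omega\in\B(K)_*$. This holds whenever $\HH$ is regular \cite[Appendix]{BS}.

\begin{proposition}\label{criteria}
\begin{enumerate}
\item\label{cr1} If there is a commutative vector, then there is a symmetric sequence of states.
\item\label{cr2} If there is a symmetric sequence of states, then there is a commutative vector.
\item\label{cr3} If $R$ is regular and $\inf_n\|P_n(1\tens\dots\tens1\tens vv^*)P_n\|>0$ for some $v\in K$, then there is a commutative vector.
\end{enumerate}
\end{proposition}

\begin{proof}
Ad \eqref{cr1}. By Lemma \ref{irred} we may take $t$ isometric. Put $t^{(1)}=t$ and $t^{(n+1)}=(t\tens1)t^{(n)}$. By \eqref{rel1} every adjacent transposition fixes the range of $t^{(n)}$, so this range lies in $\cH\tens S_n$. For a unit vector $\zeta\in\cH$, the states $\varphi_n(x)=\omega_{t^{(n)}\zeta}(1\tens x)$ form a symmetric sequence.

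The other two statements use a common construction. Let $\cF=\bigoplus_{n\geq0}\ell^2\tens S_n$. Define $s\colon\cF\to\cF\tens K$ by the inclusions $S_n\subset S_{n-1}\tens K$, and by zero in degree $0$. Define $s_v$ and $s^{(k)}$ as for $t$. Then $s$ satisfies \eqref{rel1}. On $\ell^2\tens S_n\tens K$, with $n\geq1$, the right side of \eqref{rel2} is $P_{n+1}$ and the left side is $C_n=(P_n\tens1)c_{n,n+1}(P_n\tens1)$. Splitting the symmetric group into cosets gives
\[
P_{n+1}=\tfrac{1}{n+1}(P_n\tens1)+\tfrac{n}{n+1}C_n.
\]
Hence \eqref{rel2} holds in degree $n$ up to an error of norm at most $2/(n+1)$.

Fix a free ultrafilter on $\mathbb{N}$. For a Hilbert space $L$, let $(\cF\tens L)_\infty$ be the subspace of the ultrapower of $\cF\tens L$ given by the bounded sequences whose component in each fixed degree tends to zero. It contains $\cF_\infty\tens L$, usually as a proper subspace. The operators built from $s$, $s^*$ and $c$ act termwise on these spaces, and there both relations \eqref{rel} hold exactly. By induction from \eqref{rel2} and \eqref{hex} we also have there
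\begin{equation}\label{ssk}
s^{(k)}s^*=(s^*\tens1)(1\tens c_{K^{\tens k},K})(s^{(k)}\tens1).
\end{equation}
Note that $s^*\tens1$ maps $\cF_\infty\tens K\tens L$ into $\cF_\infty\tens L$, as one sees on simple tensors. Likewise $1\tens T$ preserves $\cF_\infty\tens L$ for every $T\in\B(L)$. The only difficulty is that $s$ need not map $\cF_\infty$ into $\cF_\infty\tens K$.

Ad \eqref{cr2}. Consider the closed subspace
\[
\cH=\bigl\{\eta\in\cF_\infty:\ s^{(k)}\eta\in\cF_\infty\tens K^{\tens k}\text{ for all }k\bigr\}.
\]
Choose unit vectors $\zeta_n\in\ell^2\tens S_n$ which induce the states $\varphi_n$. For $n\geq k$, the vector $s^{(k)}\zeta_n$ induces on $\B(K^{\tens k})$ the fixed normal state $\varphi_k$. Up to any given error, it therefore lies in $\cF\tens L$ for one finite dimensional subspace $L\subset K^{\tens k}$, independent of $n$. So the class of $(\zeta_n)$ is a unit vector of $\cH$.

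The space $\cH$ is invariant under $s_v$, because $s^{(k)}s_v=(1\tens v^*)s^{(k+1)}$. It is invariant under $s_v^*$, because \eqref{ssk} gives
\[
s^{(k)}s_v^*\eta=(s^*\tens1)(1\tens c_{K^{\tens k},K})(s^{(k)}\eta\tens v).
\]
Thus $s\cH\subset\cH\tens K$ and $s^*(\cH\tens K)\subset\cH$. The restriction of $s$ to $\cH$ is an isometric commutative vector.

Ad \eqref{cr3}. Take $\cH=\cF_\infty$, and let $t$ be $s$ followed by the orthogonal projection onto $\cF_\infty\tens K$. Its components are the operators $s_v$. The square of the norm of $s_v$ in degree $n$ is the quantity in the assumption, so $t\neq0$.

The operator $(t\tens1)t$ is $s^{(2)}$ followed by the projection onto $\cF_\infty\tens K\tens K$. This projection commutes with $1\tens c$, which gives \eqref{rel1}. Slicing the last leg of \eqref{rel2} for $s$ gives
\[
s^*(1\tens b)s=s_vs_w^*,\qquad b=(1\tens v^*)c(1\tens w).
\]
For $b$ of finite rank, and hence for compact $b$, we have $s^*(1\tens b)s=t^*(1\tens b)t$ on $\cF_\infty$. So $t$ satisfies \eqref{rel2}.
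\end{proof}

A non-zero projection $e\in M$ is \emph{group-like} if
\begin{equation}\label{gl}
\Delta(e)(1\tens e)=e\tens e=\Delta(e)(e\tens1).
\end{equation}
Group-like projections of finite Haar weight generalize compact open subgroups \cite{LVD}. The indicator of a compact open quantum subgroup of $\HH$ is one, and so is the averaging projection over a compact open quantum subgroup of the dual. In general they are not central.

\begin{proposition}\label{fixed}
Suppose that $M$ contains a group-like projection $e$ with $\psi(e)<\infty$. Then there is a non-zero projection $q\in M$ such that $R(q\tens q)=q\tens q$.
\end{proposition}

\begin{proof}
Let $\zeta=\psi(e)^{-1/2}\Lambda(e)$ and $\omega=\omega_\zeta$. Then $\omega(x)=\psi(exe)/\psi(e)$ on $M$, and the support of $\omega$ in $M$ is $e$. For positive $x$, relation \eqref{gl} and right invariance give
\[
\psi(e)\,(\omega\tens\omega)\Delta(x)=(\psi\tens\omega)\bigl((e\tens e)\Delta(x)(e\tens e)\bigr)=(\psi\tens\omega)\Delta(exe)=\psi(exe).
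\]
So $(\omega\tens\omega)\Delta=\omega$. By \eqref{Rmat} the contraction $p=(\omega\tens\id)R$ is idempotent, hence a projection. For $\xi\in pK$ we have $\omega_{\zeta\tens\xi}(R)=\|\xi\|^2$, so $R$ fixes $\zeta\tens\xi$. Since $M'\zeta$ is dense in $eK$, this gives
\begin{equation}\label{Rep}
R(e\tens p)=e\tens p.
\end{equation}
Next multiply $R\Delta(e)=\Delta^{\mathrm{op}}(e)R$ by $e\tens1$ on both sides. By \eqref{gl} we get
\[
(e\tens1)R(e\tens e)=(e\tens e)R(e\tens1).
\]
Applying $\omega\tens\id$ yields $pe=ep$. Thus $q=pe$ is a projection, and $R(q\tens q)=q\tens q$ by \eqref{Rep}.

It remains to show that $q\neq0$. The definition of $W$ and \eqref{gl} give $(\omega_\zeta\tens\id)W=e$. The unitary $U=R^*$ satisfies $W_{23}U_{12}W_{23}^*=(\id\tens\Delta)U=U_{12}U_{13}$, that is,
\[
U_{13}W_{23}=U_{12}^*W_{23}U_{12}.
\]
Apply $\omega_{\zeta\tens\zeta}$ to the first two legs. We obtain $pe=(\phi\tens\id)W$ for a normal state $\phi$ on $\B(K)$. If $pe=0$, then $\phi$ vanishes on the first leg of $W$. This is impossible, as the ultra-weak closure of that leg contains $1$.
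\end{proof}

\section{Emergence of classical group structure}\label{emer}

Until Theorem \ref{main}, fix an irreducible isometric commutative vector $t\colon\cH\to\cH\tens K$, with $\cH$ separable. We add to $\cC$ a formal unit $\one$. Its underlying space is $\CC$, its endomorphisms are the scalars, and $c_{\one,E}=c_{E,\one}=\id$.

We define a category $\cD$ with the same objects. Its generators are the operators
\[
1\tens T\quad(T\text{ a morphism of }\cC),\qquad t\tens1_E\colon\cH\tens E\to\cH\tens K\tens E\quad(E\text{ any object}),
\]
and their adjoints. The latter are regarded as morphisms between $E$ and $K\tens E$. Let $\cD(E,E')\subset\B(\cH\tens E,\cH\tens E')$ be the ultra-weakly closed span of all compositions of generators leading from $E$ to $E'$. We identify a morphism $T$ of $\cC$ with $1\tens T$.

For $f\in\cD(E,E')$ and an object $F$ put
\[
\rho_F(f)=f\tens1_F,\qquad\lambda_F(f)=c_{E',F}\,(f\tens1_F)\,c_{F,E}.
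\]
Both are normal $*$-functors from $\cD$ to $\cD$, because $\rho_F$ takes generators to generators and $c_{E,F}=c_{F,E}^*$.

\begin{proposition}\label{category}
For $f\in\cD(E,E')$ and $g\in\cD(F,F')$ we have
\begin{equation}\label{inter}
\rho_{F'}(f)\lambda_E(g)=\lambda_{E'}(g)\rho_F(f).
\end{equation}
Denote this morphism by $f\boxtimes g$. Then $\cD$ is a $\mathrm{C}^*$-tensor category with unitary symmetry $c$, the product $\boxtimes$ extends that of $\cC$, and $\cD(\one,\one)=\CC$.
\end{proposition}

\begin{proof}
Since $c$ is a symmetry of $\cC$, relations \eqref{hex} give
\[
\lambda_F\lambda_{F'}=\lambda_{F\tens F'},\qquad\lambda_F\rho_{F'}=\rho_{F'}\lambda_F,\qquad\lambda_F(T)=1_F\tens T\quad(T\text{ in }\cC).
\]
Relation \eqref{inter} is preserved by compositions, linear combinations and ultra-weak limits in each variable. It is also preserved by taking adjoints of both variables, and by exchanging them (conjugate with $c$). So there are three cases to check.

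If $f$ belongs to $\cC$, then \eqref{inter} follows from naturality of $c$ in $\cC$. For the other two cases let $g=t\tens1_F$. Then \eqref{hex} gives
\[
\lambda_E(g)=(c_{K,E}\tens1_F)(t\tens1_{E\tens F}).
\]
If $f=t\tens1_E$, the two sides of \eqref{inter} are
\[
(1_K\tens c_{K,E}\tens1_F)\bigl((t\tens1)t\tens1_{E\tens F}\bigr)
\quad\text{and}\quad
(1_K\tens c_{K,E}\tens1_F)\bigl((1\tens c)(t\tens1)t\tens1_{E\tens F}\bigr).
\]
They agree by \eqref{rel1}. If $f=t^*\tens1_E$, the two sides are
\[
(c_{K,E}\tens1_F)\bigl((t^*\tens1)(1\tens c)(t\tens1)\tens1_{E\tens F}\bigr)
\quad\text{and}\quad
(c_{K,E}\tens1_F)\bigl(tt^*\tens1_{E\tens F}\bigr).
\]
They agree by \eqref{rel2}.

Hence $\boxtimes$ is an associative bifunctor with unit $\one$. The symmetry is natural in $\cD$ by the definition of $\lambda_F$. Finally, let $f\in\cD(\one,\one)$. Taking $g=t$ in \eqref{inter} gives $(f\tens1)t=tf$, and the same holds for $f^*$. So $f$ is a scalar by irreducibility.
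\end{proof}

We now adjoin subobjects to $\cD$, so that its objects are pairs $(E,p)$ with $p$ a projection in the von Neumann algebra $\cD(E,E)$. The isometry $t$ makes $\one$ a subobject of $K$. Every object is therefore isomorphic to a subobject of a module, and $\cD$ has direct sums. The next proposition is the heart of the paper.

\begin{proposition}\label{rigid}
Every object of $\cD$ is an orthogonal direct sum of dualizable objects.
\end{proposition}

\begin{proof}
By Zorn's lemma it is enough to show the following: if $E$ is a module and $p\in\cD(E,E)$ is a non-zero projection, then $(E,p)$ has a non-zero dualizable subobject.

\emph{Step 1: partial traces of the symmetry.} For $v\in E$, the map $W_E(1\tens v)\colon K\to K\tens E$ is an intertwiner. Composing it with $t$ gives $r_v\in\cD(\one,K\tens E)$. Put
\[
Z_v=(r_v^*\boxtimes\id_E)(\id_K\boxtimes c_{E,E})(r_v\boxtimes\id_E).
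\]
This is a self-adjoint element of $\cD(E,E)$. On $K\tens E\tens E$, the operator $c_{23}$ commutes with $(\id\tens\Delta)W=W_{12}W_{13}$. Hence $W_{12}^*c_{23}W_{12}=W_{13}c_{23}W_{13}^*$. Slicing the second leg with $\omega_v$ we obtain
\[
Z_v=\Theta\bigl((\omega_v\tens\id)c_{E,E}\bigr),\qquad\text{where}\quad\Theta(b)=(t^*\tens1)\bigl(1\tens W_E(1\tens b)W_E^*\bigr)(t\tens1).
\]
The map $\Theta$ is normal and unital on $\B(E)$. If $pZ_vp=0$ for all $v$, then Proposition \ref{dense} gives $p=p\Theta(1)p=0$. So we may fix $v$ with $pZ_vp\neq0$. Choose a non-zero spectral projection $q\leq p$ of $pZ_vp$ such that $Z=qZ_vq$ is invertible in $q\cD(E,E)q$.

\emph{Step 2: the first duality equation.} Let $Y=(E,q)$ and $r=(\id_K\boxtimes q)r_v\colon\one\to K\tens Y$. Naturality gives
\[
(q\boxtimes q)c_{E,E}(q\boxtimes q)=(\id\boxtimes q)c_{E,E}(\id\boxtimes q),
\]
and therefore
\[
(r^*\boxtimes\id_Y)(\id_K\boxtimes c_{Y,Y})(r\boxtimes\id_Y)=Z.
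\]
Naturality also gives
\[
\id_Y\boxtimes r=(c_{K,Y}\boxtimes\id_Y)(\id_K\boxtimes c_{Y,Y})(r\boxtimes\id_Y).
\]
Put $\varepsilon=r^*c_{Y,K}\colon Y\tens K\to\one$ and $\gamma=(\id_K\boxtimes Z^{-1})r\colon\one\to K\tens Y$. Since $c_{Y,K}c_{K,Y}=\id$, the last two formulas yield
\begin{equation}\label{first}
(\varepsilon\boxtimes\id_Y)(\id_Y\boxtimes\gamma)=\id_Y.
\end{equation}

\emph{Step 3: the dual object.} Let $k=(\id_K\boxtimes\varepsilon)(\gamma\boxtimes\id_K)\in\cD(K,K)$. By \eqref{first} we have $(k\boxtimes\id_Y)\gamma=\gamma$, and hence $k^2=k$. Let $\bar{q}\in\cD(K,K)$ be the range projection of $k$, so that $\bar{q}k=k$ and $k\bar{q}=\bar{q}$. Put $\bar{Y}=(K,\bar{q})$. Then $\gamma$ is a morphism $\one\to\bar{Y}\tens Y$. Restrict $\varepsilon$ to $Y\tens\bar{Y}$. The first equation in \eqref{zigzag} is \eqref{first}, and the second is $k\bar{q}=\bar{q}$. Thus $Y$ is dualizable.
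\end{proof}

One more observation is needed to pass from graded Hilbert spaces to groups.

\begin{lemma}\label{parity}
Let $L$ and $L'$ be graded Hilbert spaces with graded flips $c$ and $c'$. Let $u\colon H\tens L\to H\tens L'$ be a unitary such that $u_{13}u_{12}c_{23}=c'_{23}u_{13}u_{12}$. Then $u$ intertwines the gradings, and its matrix entries generate a commutative von Neumann algebra on $H$.
\end{lemma}

\begin{proof}
Let $u_{ai}\in\B(H)$ be the entries of $u$ in homogeneous orthonormal bases of $L'$ and $L$. Taking matrix entries of $u_{12}c_{23}u_{12}^*=u_{13}^*c'_{23}u_{13}$ gives
\[
(-1)^{|i||j|}\,u_{aj}u_{bi}^*=(-1)^{|a||b|}\,u_{bi}^*u_{aj}.
\]
Take $a=b$ and $i=j$ with $|a|\neq|i|$. Then $u_{ai}u_{ai}^*=-u_{ai}^*u_{ai}$, so $u_{ai}=0$. For the remaining entries the two signs agree. So each entry commutes with the adjoint of each entry. In particular the entries are normal, and they commute with each other by Fuglede's theorem.
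\end{proof}

\begin{theorem}\label{main}
For a triangular locally compact quantum group $(\HH,R)$ the following are equivalent:
\begin{enumerate}
\item\label{m1} $(\HH,R)$ comes from a pair $(G,z)$, where $G$ is a locally compact group and $z\in G$ is central with $z^2=1$;
\item\label{m2} there is a commutative vector;
\item\label{m3} there is a symmetric sequence of states.
\end{enumerate}
If $R$ is regular, they are also equivalent to
\begin{enumerate}
\setcounter{enumi}{3}
\item\label{m4} $\inf_n\|P_n(1\tens\dots\tens1\tens vv^*)P_n\|>0$ for some $v\in K$.
\end{enumerate}
The pair $(G,z)$ is unique up to isomorphism.
\end{theorem}

\begin{proof}
Proposition \ref{necessary} gives \eqref{m1}$\Rightarrow$\eqref{m2}. Proposition \ref{criteria} gives \eqref{m2}$\Leftrightarrow$\eqref{m3}, and \eqref{m4}$\Rightarrow$\eqref{m2} for regular $R$. For \eqref{m3}$\Rightarrow$\eqref{m4}, choose $v$ with $\varphi_1(vv^*)>0$.

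Ad \eqref{m2}$\Rightarrow$\eqref{m1}. Choose $t$ as in Lemma \ref{irred} and form $\cD$. Let $\cD_0$ be its full subcategory of dualizable objects, and let $\Phi_0$ be the functor given by Theorem \ref{DR}. If $X$ is a simple object of $\cD_0$, then $\cD(X,Y)$ is a Hilbert space with inner product $f^*g$. For an object $Y$ of $\cD$ define the graded Hilbert space
\[
\Phi(Y)=\bigoplus_X\cD(X,Y)\tens\Phi_0(X),
\]
where $X$ runs over representatives of the simple objects of $\cD_0$. Morphisms act by composition. This is a normal $*$-functor extending $\Phi_0$. By Proposition \ref{rigid}, $\Phi(Y)$ is the closure of the directed union of the spaces $\Phi_0(Y_0)$ over the dualizable subobjects $Y_0$ of $Y$. It is non-zero if $Y$ is non-zero. It is separable because each $\cH\tens E$ is.

The product $\boxtimes$ is normal in each variable. So the subobjects $Y_0\tens Y_0'$ exhaust $Y\tens Y'$, and the tensor structure of $\Phi_0$ extends to even unitaries $J\colon\Phi(Y)\tens\Phi(Y')\to\Phi(Y\tens Y')$. Any morphism maps a dualizable subobject into a dualizable subobject, so $J$ is natural. Associativity and compatibility with the symmetries pass from $\Phi_0$ to $\Phi$ by density. Restricting to $\cC$, we obtain a fiber functor which takes the symmetry to the graded flip.

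Let $(P,\Delta_P)$ be the corresponding twist, acting on $L=\Phi(K)$. It is a locally compact quantum group by Proposition \ref{twist}. The grading operator $z$ is a natural endomorphism of $\Phi$, so $z\in P$. Since $J$ is even, $\Delta_P(z)=z\tens z$. The graded flip $c'=J^*\Phi(c)J$ of $L\tens L$ commutes with $\Delta_P(P)$.

Let $u$ be the unitary $V$ of the quantum group $P$, with its legs flipped. Then $u_{13}u_{12}=(\id\tens\Delta_P)u$ commutes with $c'_{23}$, so Lemma \ref{parity} applies. It shows that $z$ commutes with the second leg of $u$, so $z$ is central in $P$. It also shows that the dual of $P$ is commutative. Hence $P=\vN(G)$, and $z$ is given by a central element of $G$ with square $1$. This proves \eqref{m1}.

Uniqueness. Composing equivalences, we may assume that $(\HH,R)=(\vN(G),R_z)$ and that a fiber functor $\Phi$ shows that it comes from $(G',z')$. Consider the unitaries $u_E$ from the proof of Proposition \ref{necessary}. By \eqref{uu} and Lemma \ref{parity}, $u_K$ is even and its entries generate a commutative von Neumann algebra. By \eqref{umon} the entries of $u_{K\tens K}$ lie in the same algebra. So we may regard $u_K$ and $u_{K\tens K}$ as measurable fields of unitaries over a standard measure space.

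Fix a countable strongly dense subset of the unit ball of $M'$. Fix also a sequence of isometric intertwiners $K\to K\tens K$ whose range projections add up to $1$. Naturality with respect to these morphisms, evenness and \eqref{umon} amount to countably many identities. They all hold at almost every point. At such a point $u_K$ is an even unitary $w\colon K\to\Phi(K)$ which intertwines the two representations of $M'$. It extends to a natural isomorphism from the forgetful functor to $\Phi$, whose component at $K\tens K$ is $J(w\tens w)$. Conjugation by $w$ is therefore an isomorphism $\vN(G)\to\vN(G')$ which preserves the comultiplication and takes $\lambda_z$ to $\lambda_{z'}$. Hence $(G,z)\cong(G',z')$.
\end{proof}

\begin{theorem}\label{open}
Let $\HH$ be a locally compact quantum group with a group-like projection of finite Haar weight. Then for every triangular $R$-matrix $R$, the pair $(\HH,R)$ comes from a unique pair $(G,z)$. In particular, $\HH$ is a twist of the dual of a locally compact group if and only if it admits a triangular $R$-matrix.
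\end{theorem}

\begin{proof}
Let $q$ be the projection from Proposition \ref{fixed} and let $\xi\in qK$ be a unit vector. Then $c(\xi\tens\xi)=\xi\tens\xi$, so $\xi^{\tens n}\in S_n$ for all $n$. The states $\omega_{\xi^{\tens n}}$ form a symmetric sequence, and Theorem \ref{main} applies. Conversely, every twist of $\vN(G)$ inherits a symmetry from the flip.
\end{proof}

\begin{remark}
The proof of Theorem \ref{open} only uses the relation $R(q\tens q)=q\tens q$. So it is enough that $R\in N\vtens N$, where $N\subset M$ is a von Neumann subalgebra on which $\Delta$ defines a locally compact quantum group with a group-like projection of finite Haar weight.
\end{remark}

\begin{remark}
Deligne's theorem \cite{Del02} assumes that the lengths of tensor powers grow at most exponentially. There is a sufficient condition of the same kind here: for regular $R$, the conditions of Theorem \ref{main} hold as soon as
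\[
\limsup_{n\to\infty}\|P_nv^{\tens n}\|^{1/n}>0
\]
for one unit vector $v\in K$. Indeed, let $\beta_n$ be the norm in \eqref{m4}. The sequence $(\beta_n)$ decreases, since $P_{n+1}\leq1\tens P_n$. Moreover $\|P_nv^{\tens n}\|^2\leq\beta_n\|P_{n-1}v^{\tens(n-1)}\|^2$. So if $\beta_n\to0$, the limit above is zero.
\end{remark}

\begin{example}
Let $\HH=F^2$ for a local field $F$, let $\chi$ be a non-trivial character of $F$, and put $R(x,y)=\chi(x_1y_2-x_2y_1)$. This $R$-matrix is obtained from the trivial one by the cocycle $\Omega(x,y)=\chi(x_2y_1)$, so it comes from the pair $(\widehat{F^2},1)$.

If $F$ is non-archimedean, Theorem \ref{open} applies with $e$ the indicator of any compact open subgroup $C$. The projection $q$ is then the indicator of the intersection of $C$ with its annihilator with respect to $R$.

If $F=\mathbb{R}$, the set where $R=1$ is null, so no vector $\xi\tens\xi$ is fixed by $R$. A symmetric sequence of states still exists by Theorem \ref{main}, but it does not consist of product states. Thus Theorem \ref{main} covers strictly more than the argument of Theorem \ref{open}. Whether it covers every triangular locally compact quantum group is the question we leave open.
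\end{example}

\end{document}
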